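\documentclass[12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Per}{\mathrm{Per}}
\newcommand{\Err}{\mathrm{Err}}

\begin{document}

\title{Calibrated Forecasting and Persuasion: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An informed expert forecasts a stationary ergodic process and is punished whenever her record fails a calibration test. Jain and Perchet proved that her best long-run payoff is the value of a static persuasion problem. We give a short proof of this theorem. The multipliers of a finite linear program yield an inequality for a single period, and summing it bounds the payoff of every strategy. No characterization of long-run forecast distributions is needed. The same argument gives a bound at every finite horizon. It also requires less of the punishment, which need only be as bad as the expert's worst stage payoff.
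\end{abstract}

\maketitle

\section{Introduction}

An expert who issues probability forecasts often has a stake in the decisions they lead to. An analyst paid on commission, for instance, wants her client to buy. The client can protect himself by checking \textit{calibration}: events to which she gave probability $0.6$ should have occurred about $60\%$ of the time. How much can the expert earn under this check?

\citet[Theorem~1]{JP} answer the question for an expert who knows the law of a stationary ergodic process. She earns the value of a Bayesian persuasion problem whose prior is the long-run distribution of her truthful forecasts. Most of their proof concerns the upper bound. Using increasingly fine partitions and convergent subsequences, they show that every weak limit of calibrated forecast distributions is a mean-preserving contraction of the prior. They apply this argument along the horizons at which the test is passed, and move from distributions to payoffs by semicontinuity. A separate estimate, which splits the uses of each forecast into passing and failing periods, controls the gain from failures. For the lower bound, they obtain a finitely supported optimum from a theorem on extreme points.

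We replace these steps with two observations. First, when the punishment is at least as bad as every stage payoff, waiving it can only help the expert. We may therefore ignore all failures before the last period in which she passes. Second, linear programming duality supplies an adjusted payoff under which she could not beat the persuasion value even by dictating the action. The adjustment has nonnegative mean under her own forecast, so its realized total can fall below zero only by a multiple of her calibration error. The upper bound follows by adding up one inequality over time. The primal solution of the same program is the optimal strategy.

The proof relies only on linear programming duality, Birkhoff's ergodic theorem and textbook facts about martingales. It covers the whole theorem, including the existence of the prior and of an optimal strategy.

Section~\ref{sec:model} recalls the game. Section~\ref{sec:main} states the theorem and explains the argument. Section~\ref{sec:related} identifies the ideas taken from earlier work, and Section~\ref{sec:conclusion} concludes. Complete proofs appear in Appendix~\ref{sec:proofs}.

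\section{Dynamic forecasting game}\label{sec:model}

The model is that of \citet{JP}. There are a sender (she), a receiver (he), a finite set of states $\Omega$ and a finite set of actions $A$. Their payoff functions are $u_S,u_R:\Omega\times A\to\mathbb R$. Any function $h$ on $\Omega\times A$ is extended to beliefs $p\in\Delta(\Omega)$ by $h(p,a):=\sum_\omega p(\omega)h(\omega,a)$. Among the receiver's best responses to a belief $f$, let $\hat a(f)$ be one that maximizes $u_S(f,\cdot)$.

The states $(\omega_t)_{t\geq1}$ have law $\mu$, which the sender knows. As in the original model, the \textit{conditionals}
\[
p_t:=\mu(\omega_t=\cdot\mid\omega_1,\ldots,\omega_{t-1})
\]
lie in a finite set $D\subset\Delta(\Omega)$. In period $t$ the sender announces a forecast $f_t\in\Delta(\Omega)$, the receiver acts, and $\omega_t$ is revealed. Her strategy may be randomized and may depend on all earlier forecasts and states. Forecasts do not affect the process: given the past and $f_t$, the state $\omega_t$ has law $p_t$.

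\medskip
\textbf{Calibration Test:} Write $\delta_\omega$ for the point mass at $\omega$ and $\|\cdot\|$ for the Euclidean norm. The cumulative calibration error after $T$ periods is
\begin{equation}\label{eq:err}
\Err_T:=\sum_{f}\Big\|\sum_{t\leq T:\,f_t=f}(\delta_{\omega_t}-f)\Big\|,\qquad \Err_0:=0,
\end{equation}
where $f$ ranges over the forecasts used so far. Thus $\Err_T/T$ is the error in Definition~1 of \citet{JP}. A strategy is \textit{calibrated} if $\Err_T/T\to0$ almost surely. The test uses a given sequence of margins $\epsilon_t\geq0$.

\medskip
\textbf{Pass:} If $t=1$ or $\Err_{t-1}\leq(t-1)\epsilon_{t-1}$, the receiver plays $\hat a(f_t)$ and the sender earns $r_t:=u_S(\omega_t,\hat a(f_t))$.

\medskip
\textbf{Fail:} Otherwise she earns $r_t:=-c$, where $c\in\mathbb R$ is the punishment cost.

\medskip
The payoff of a strategy is
\[
\liminf_{T\to\infty}\frac1T\sum_{t=1}^T\E[r_t].
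\]
A \textit{rule} is a map $\pi:D\to\Delta(F_0)$ with $F_0\subset\Delta(\Omega)$ finite. It induces the strategy that draws $f_t$ from $\pi(\cdot\mid p_t)$ in every period. Two assumptions are maintained.

\begin{assumption}\label{as:margins}
We have $\epsilon_t\to0$. If the strategy induced by a rule is calibrated, then the expected fraction of the first $T$ periods in which it fails tends to zero.
\end{assumption}

\begin{assumption}\label{as:cost}
For all $\omega\in\Omega$ and $a\in A$, we have $-c\leq u_S(\omega,a)$.
\end{assumption}

Assumption~\ref{as:margins} is that of \citet{JP}. Assumption~\ref{as:cost} is weaker than their condition $c>(1+\sqrt2)L$, where $L=\max_a\|u_S(\cdot,a)\|$, because $u_S\geq-L$.

\section{Main results}\label{sec:main}

We first define the static benchmark and then turn to the dynamic game.

\subsection{Persuasion problem}

Fix a prior $P\in\Delta(D)$ over conditionals.

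\begin{definition}\label{def:mpc}
A rule $\pi:D\to\Delta(F_0)$ \textit{implements} $Q\in\Delta(F_0)$ if, for all $f\in F_0$,
\begin{equation}\label{eq:implement}
\sum_{p\in D}P(p)\pi(f\mid p)=Q(f)
\qquad\text{and}\qquad
\sum_{p\in D}P(p)\pi(f\mid p)\,p=Q(f)\,f.
\end{equation}
Such a $Q$ is a \textit{simple mean-preserving contraction} of $P$. The set $\mathcal M(P)$ of \textit{mean-preserving contractions} consists of the weak limits of simple ones.
\end{definition}

This is the definition used by \citet{JP}, with $\pi$ as their row-stochastic matrix. The sender's indirect utility and the \textit{persuasion value} are
\[
\hat u_S(f):=u_S(f,\hat a(f)),\qquad
\Per(P):=\sup_{Q\in\mathcal M(P)}\E_Q[\hat u_S].
\]
Lemma~\ref{lem:dual} below shows that the supremum is a maximum.

\subsection{Informed sender}

The relevant prior is the \textit{distribution of conditionals}
\begin{equation}\label{eq:C}
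C_\mu:=\lim_{T\to\infty}\frac1T\sum_{t=1}^T\delta_{p_t}.
\end{equation}
When $\mu$ is stationary and ergodic, this limit exists almost surely and is deterministic (Lemma~\ref{lem:ergodic} in Appendix~\ref{sec:proofs}). The first assertion below is the theorem of Jain and Perchet, under the weaker Assumption~\ref{as:cost}.

\begin{theorem}\label{thm:main}
Let $\mu$ be stationary and ergodic. Then the sender has an optimal strategy, and its payoff is $\Per(C_\mu)$. Moreover, there is a constant $B$ such that, for every strategy and every $T\geq1$,
\begin{equation}\label{eq:finite}
\frac1T\sum_{t=1}^T\E[r_t]\leq\Per(C_\mu)+B\Big(\frac1{\sqrt T}+\frac1T\max_{1\leq n\leq T}n\epsilon_n\Big).
\end{equation}
\end{theorem}

Everything we need about the static problem is contained in the next lemma.

\begin{lemma}\label{lem:dual}
Let $P\in\Delta(D)$. Some rule $\pi^\star$ implements a distribution $Q^\star$ with $\E_{Q^\star}[\hat u_S]=\Per(P)$. There is also a function $w:\Omega\times A\to\mathbb R$ such that, with $\varphi(p):=\max_a w(p,a)$,
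\begin{enumerate}
\item[(i)] $\hat u_S(f)\leq w(f,\hat a(f))\leq\varphi(f)$ for every $f\in\Delta(\Omega)$;
\item[(ii)] $\E_P[\varphi]=\Per(P)$.
\end{enumerate}
\end{lemma}

One can read $w-u_S$ as a bet on the state that is added to the sender's payoff. By (i), the bet is fair or favorable if her forecast is correct. By (ii), a sender who holds the bet and chooses the action herself earns exactly the persuasion value.

\begin{example}
Let $\Omega=A=\{0,1\}$, $u_S(\omega,a)=a$ and $u_R(\omega,a)=a(\omega-0.6)$. Identify a belief with the probability of state $1$, and let $P$ be uniform on $\{0.2,0.8\}$. Pooling all the mass at $0.8$ with half the mass at $0.2$ produces the forecast $0.6$ with probability $3/4$, which is then the sender's payoff. Now take $w(\omega,a)=a+2.5\,a(\omega-0.6)$. Property (i) holds because action $1$ is played only when $f\geq0.6$. Since $\varphi(0.2)=0$ and $\varphi(0.8)=3/2$, we also have $\E_P[\varphi]=3/4$.
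\end{example}

\begin{proof}[Proof sketch of Theorem~\ref{thm:main}]
Fix a horizon $T$, and let $\tau\leq T$ be the last period in which the sender passes. Up to $\tau$, waive the punishments and give her the bet. Her calibration error at $\tau$ is $o(T)$, so the bet costs her at most $o(T)$ in total. With the bet, she earns at most $\varphi(p_t)$ in period $t$, plus a martingale difference. After $\tau$ she earns $-c$, which is again at most $\varphi(p_t)$. The long-run average of $\varphi(p_t)$ is $\Per(C_\mu)$ by (ii).

Conversely, under $\pi^\star$ each pair $(f,\omega)$ has long-run frequency $Q^\star(f)f(\omega)$. This fact gives both calibration and the payoff $\Per(C_\mu)$.
\end{proof}

Jain and Perchet also show that optimal strategies rarely fail. Here this follows whenever $\kappa:=c+\min u_S$ is positive, as it is under their condition. Adding $\kappa$ to $r_t$ in failing periods gives the game with cost $-\min u_S$, to which \eqref{eq:finite} still applies. Hence a strategy with payoff $\Per(C_\mu)$ has a vanishing expected fraction of failures.

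Assumption~\ref{as:cost} is the weakest possible condition on $c$ and $u_S$ alone when $|\Omega|\geq2$. Suppose that $-c>u_S(\omega^\circ,a^\circ)$. Let the state always be $\omega^\circ$, and let $a^\circ$ be strictly dominant for the receiver. Any margins tending to zero satisfy Assumption~\ref{as:margins}, since the only calibrated rule is the truthful one and its error is zero. The persuasion value is $u_S(\omega^\circ,a^\circ)$. Yet a sender who always predicts another state with certainty eventually fails forever and earns $-c$.

\section{Related Literature}\label{sec:related}

\textbf{Calibration and Persuasion:} The model and the equality in Theorem~\ref{thm:main} are due to \citet{JP}, whose proof is the only earlier one we know. We keep three of their ideas: repeating an optimal static rule, noting that a final run of failures cannot help, and viewing the conditionals as shifts of a martingale. We do not use their characterization of calibrated forecast distributions (their Lemma~1), their estimate of the gain from failures, or the extreme point theorem of \citet{WW}. Where they cite the ergodic theorem of \citet{Maker}, we give the usual truncation argument behind it, which is very short because $D$ is finite. Static models linking calibration to persuasion include \citet{GS} and \citet{FT}. The latter use a dual variable to price a budget for calibration error.

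\medskip
\textbf{Duality in Persuasion:} Lemma~\ref{lem:dual} assembles known ideas, and we prove it for completeness. The reduction to action recommendations appears in \citet{KG}. The function $w$ is the Lagrangian payoff of \citet{DNPW}, who call $w-u_S$ the dual-adjusted receiver payoff. The convex majorant $\varphi$ is a price function in the sense of \citet{DM}; see also \citet{Kolotilin} and \citet{DK}. Our contribution is to apply this static certificate directly to the realized play of the forecasting game.

\medskip
\textbf{Regret and Online Learning:} Best responses to calibrated forecasts approximately satisfy obedience constraints, an observation that goes back to \citet{FV}. \citet{DSS} show that a learner without swap regret holds an opponent to the Stackelberg value, and \citet{HPY} prove the analogue for a calibrated learner. \citet{LC} obtain a bound linear in swap regret that covers persuasion with i.i.d.\ states; see also \citet[Section~6.3]{Hartline}. Our upper bound rests on the same principle. In the present game, however, the states are dependent and the test controls the error only at horizons that the sender herself influences.

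\section{Conclusion}\label{sec:conclusion}

One finite linear program accounts for both halves of the theorem of Jain and Perchet. Its solution tells the sender what to forecast, and its multipliers show that no other strategy does better. We have not determined the value when Assumption~\ref{as:cost} is violated, in which case the sender may seek the punishment on purpose.

\appendix

\section{Omitted Results and Proofs}\label{sec:proofs}

We use the following textbook facts. See \citet[Chapter~4]{BT} for the first and \citet{Kallenberg} for the others.

\begin{itemize}
\item \textit{Duality.} Let $X$ be a polytope and $\ell,\ell_1,\ldots,\ell_m$ linear functions. If the program $\max\{\ell(x):x\in X,\ \ell_i(x)\geq0\text{ for all }i\}$ is feasible, then its value equals $\max_{x\in X}\big(\ell(x)+\sum_i\lambda_i\ell_i(x)\big)$ for some $\lambda_1,\ldots,\lambda_m\geq0$.
\item \textit{Martingales.} A bounded martingale converges almost surely, and its terms are conditional expectations of its limit. A real martingale with $M_0=0$ and bounded increments satisfies $M_T/T\to0$ almost surely (strong law) and $\E[\max_{n\leq T}M_n^2]\leq4\E[M_T^2]$ (Doob's inequality).
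\item \textit{Ergodicity.} A stationary ergodic process extends to a stationary ergodic process indexed by $\mathbb Z$. If $\theta$ is the shift and $Y$ is a bounded measurable function of the path, then $\frac1T\sum_{t=1}^TY\circ\theta^t\to\E[Y]$ almost surely (Birkhoff's theorem).
\end{itemize}

\subsection{Proof of Lemma~\ref{lem:dual}}

Let $V$ be the maximum of $\sum_{p,a}P(p)x(a\mid p)u_S(p,a)$ over all maps $x:D\to\Delta(A)$ that satisfy the obedience constraints
\begin{equation}\label{eq:obey}
\sum_{p}P(p)x(a\mid p)\big(u_R(p,a)-u_R(p,b)\big)\geq0\qquad\text{for all }a,b\in A.
\end{equation}
Recommending $\hat a(p)$ at each $p$ is feasible. Take the multipliers $\lambda_{ab}\geq0$ given by duality, and set
\[
w(\omega,a):=u_S(\omega,a)+\sum_{b}\lambda_{ab}\big(u_R(\omega,a)-u_R(\omega,b)\big).
\]
Property (i) holds because $\hat a(f)$ is a best response to $f$. By the choice of multipliers,
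\[
V=\max_{x:D\to\Delta(A)}\sum_{p,a}P(p)x(a\mid p)w(p,a)=\E_P[\varphi].
\]

The function $\varphi$ is convex and continuous. Hence $\E_Q[\varphi]\leq\E_P[\varphi]$ holds for simple contractions by \eqref{eq:implement} and Jensen's inequality, and then for their weak limits. Since $\hat u_S\leq\varphi$, we get $\Per(P)\leq V$.

Conversely, let $x$ solve the constrained program. Put $\nu_a:=\sum_pP(p)x(a\mid p)$, and choose $f^a\in\Delta(\Omega)$ with $\nu_af^a=\sum_pP(p)x(a\mid p)\,p$. Let $\pi^\star$ draw $a$ from $x(\cdot\mid p)$ and announce $f^a$. This rule implements $Q^\star:=\sum_a\nu_a\delta_{f^a}$. If $\nu_a>0$, then \eqref{eq:obey} says that $a$ is a best response to $f^a$. As ties favor the sender,
\[
\Per(P)\geq\E_{Q^\star}[\hat u_S]\geq\sum_a\nu_a\,u_S(f^a,a)=V.
\]
Thus $\Per(P)=\E_{Q^\star}[\hat u_S]=V=\E_P[\varphi]$. \qed

\subsection{Proof of Theorem~\ref{thm:main}}

Take $w$, $\varphi$, $\pi^\star$ and $Q^\star$ from Lemma~\ref{lem:dual} with $P=C_\mu$.

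\medskip
\textit{Upper bound.} Put $g:=w-u_S$, $K:=\max_a\|g(\cdot,a)\|$ and $W:=\max|w|$. Fix a strategy and a horizon $T$. Write $b_t:=\hat a(f_t)$, whether or not the test is passed. Let $\tau$ be the last passing period in $\{1,\ldots,T\}$, which exists because period $1$ is passed.

For $t\leq\tau$, Assumption~\ref{as:cost} gives $r_t\leq u_S(\omega_t,b_t)=w(\omega_t,b_t)-g(\omega_t,b_t)$. We have $w(p_t,b_t)\leq\varphi(p_t)$ by definition and $g(f_t,b_t)\geq0$ by (i). Therefore
\begin{equation}\label{eq:oneperiod}
r_t\leq\varphi(p_t)+\big[w(\omega_t,b_t)-w(p_t,b_t)\big]+\big[g(f_t,b_t)-g(\omega_t,b_t)\big].
\end{equation}
For $\tau<t\leq T$, we have $r_t=-c\leq\hat u_S(p_t)\leq\varphi(p_t)$.

Let $M_n$ be the sum of the first bracket in \eqref{eq:oneperiod} over $t\leq n$. Grouped by forecast, the sum of the second bracket over $t\leq\tau$ is
\[
\sum_f\Big\langle g(\cdot,\hat a(f)),\sum_{t\leq\tau:\,f_t=f}(f-\delta_{\omega_t})\Big\rangle\leq K\,\Err_\tau .
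\]
Hence, along every play,
\begin{equation}\label{eq:path}
\sum_{t=1}^Tr_t\leq\sum_{t=1}^T\varphi(p_t)+\max_{n\leq T}|M_n|+K\,\Err_\tau .
\end{equation}

We bound the three terms in turn. First, $\E[\varphi(p_t)]\leq\E_{C_\mu}[\varphi]=\Per(C_\mu)$ by Lemma~\ref{lem:ergodic} and (ii). Second, $\omega_t$ has law $p_t$ given the past and $f_t$, so $(M_n)$ is a martingale whose increments have variance at most $W^2$. Doob's inequality gives $\E[\max_{n\leq T}|M_n|]\leq2W\sqrt T$. Third, period $\tau$ is passed and $\|\delta_\omega-f\|\leq\sqrt2$, so
\[
\Err_\tau\leq\Err_{\tau-1}+\sqrt2\leq\max_{1\leq n\leq T}n\epsilon_n+\sqrt2 .
\]
Taking expectations in \eqref{eq:path} proves \eqref{eq:finite} with $B=2W+\sqrt2K$. Since $\epsilon_n\to0$, we have $\max_{n\leq T}n\epsilon_n=o(T)$. No strategy therefore has a payoff above $\Per(C_\mu)$.

\medskip
\textit{Attainment.} Let the sender follow $\pi^\star$. Given the past, the event $\{f_t=f,\ \omega_t=\omega\}$ has probability $\pi^\star(f\mid p_t)p_t(\omega)$. By the martingale strong law, \eqref{eq:C} and \eqref{eq:implement}, almost surely
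\[
\frac1T\sum_{t=1}^T\mathbf 1_{\{f_t=f,\ \omega_t=\omega\}}\longrightarrow\sum_pC_\mu(p)\pi^\star(f\mid p)p(\omega)=Q^\star(f)f(\omega)
\]
for each of the finitely many pairs $(f,\omega)$. It follows that, almost surely,
\[
\frac{\Err_T}{T}\to\sum_f\|Q^\star(f)f-Q^\star(f)f\|=0,
\qquad
\frac1T\sum_{t=1}^Tu_S(\omega_t,\hat a(f_t))\to\E_{Q^\star}[\hat u_S].
\]
By the first limit the strategy is calibrated, so its expected fraction of failures vanishes by Assumption~\ref{as:margins}. The second limit also holds in expectation, by bounded convergence. Finally, $r_t$ differs from $u_S(\omega_t,\hat a(f_t))$ only in failing periods, and by a bounded amount. The payoff is therefore $\E_{Q^\star}[\hat u_S]=\Per(C_\mu)$. \qed

\subsection{Lemma~\ref{lem:ergodic}}

This is the only place where stationarity and ergodicity are used.

\begin{lemma}\label{lem:ergodic}
Let $\mu$ be stationary and ergodic. Then the limit \eqref{eq:C} exists almost surely and is deterministic. Moreover, $\E[\varphi(p_t)]\leq\E_{C_\mu}[\varphi]$ for every $t$ and every continuous convex $\varphi:\Delta(\Omega)\to\mathbb R$.
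\end{lemma}

\begin{proof}
Extend the process to $\mathbb Z$, and let $q_n:=\E[\delta_{\omega_0}\mid\omega_{-n},\ldots,\omega_{-1}]$ for $n\geq0$. By stationarity, $p_t=q_{t-1}\circ\theta^t$. The martingale $(q_n)$ thus takes values in the finite set $D$. It converges, so it equals its limit $q$ from some almost surely finite index $N$ onward.

Fix $k$. For $t>k$, we have $p_t=q\circ\theta^t$ unless $N\circ\theta^t>k$. By Birkhoff's theorem, the set of periods with $p_t\neq q\circ\theta^t$ almost surely has upper density at most $\Prob(N>k)$. Letting $k\to\infty$ shows that its density is zero. Birkhoff's theorem applied to $\mathbf 1_{\{q=p\}}$, for $p\in D$, now shows that $C_\mu$ exists and is the law of $q$.

Finally, $q_{t-1}$ is a conditional expectation of $q$, so Jensen's inequality gives $\E[\varphi(p_t)]=\E[\varphi(q_{t-1})]\leq\E[\varphi(q)]$.
\end{proof}

\end{document}
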